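# Irreducibility of the self-similar solutions of the modified Sawada–Kotera equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fourth-order analogue of the Painlevé equations connected with the Sawada–Kotera and Kaup–Kupershmidt equations is considered. The hypothesis that it defines new transcendents is settled for every value of its parameter $\alpha$. The general solution is proved to be irreducible if and only if $\alpha\notin-\frac12+3\mathbb Z$. For $\alpha\notin1+\frac32\mathbb Z$, and only for these values, every solution is either algebraic or of transcendence degree four over every differential field of coefficients.

## 1. Introduction.

This paper is concerned with the equation
$$w''''-5w^2w''+5w'w''-5ww'^2+w^5-zw-\alpha=0,\qquad\alpha\in\mathbb C.\tag{1.1}$$
It describes self-similar solutions of the Sawada–Kotera and Kaup–Kupershmidt equations, and it is equation F-XVIII of Cosgrove's list. Its Bäcklund transformations, Hamiltonian form, and rational and special solutions are known [1–5].

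The irreducibility of the first Painlevé equation was proved by Nishioka and Umemura [6, 7]. The method was later extended to other Painlevé equations, for example in [8]. Nagloo and Pillay [9] observed that these proofs establish strong minimality. For a second-order equation one has only to exclude invariant hypersurfaces of the phase space. For a fourth-order equation invariant curves and surfaces must be excluded too.

Efimova and Kudryashov [10] found the power expansions of the solutions of (1.1). They offered them as evidence that (1.1) defines new transcendents, and noted that a proof was lacking. Kudryashov [11] studied the transcendental dependence of solutions of fourth-order equations on the constants of integration. Christov and Georgiev [12] proved that (1.1) is not Liouville integrable by rational integrals at the values of $\alpha$ which admit rational solutions. Results of this kind do not prevent a solution from satisfying an equation of lower order. We know of no earlier proof of the irreducibility of (1.1) for any $\alpha$.

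Our aim is to decide the question for all $\alpha$. Let $K\supset\mathbb C(z)$ be any differential field, and let $w$ be a solution of (1.1) in an extension of $K$. The transcendence degree of $K\langle w\rangle=K(w,w',w'',w''')$ over $K$ will be called the *order* of $w$ over $K$.

**Theorem.**

1. *If $\alpha\notin1+\frac32\mathbb Z$, every solution has order $0$ or $4$ over every $K$. That is, equation (1.1) is strongly minimal.*
2. *If $\alpha\in1+3\mathbb Z$, the same holds for every solution outside one third-order family. This family is the Bäcklund image of the family $w'-\frac12w^2=x$, $x''+4x^2=z$, which exists at $\alpha=1$.*
3. *If $\alpha\in-\frac12+3\mathbb Z$, every solution is expressed through two solutions of the first Painlevé equation, or through one such solution and a solution of a Riccati equation.*

Statement 3 and the existence of the family in statement 2 are known [1, 2]. They show that the result is sharp.

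Section 2 collects the identities we need, and section 3 introduces asymptotic forms. Orders one and three are treated in sections 4 and 5, and order two in sections 6–9. Section 10 completes the proof.

## 2. General properties of equation (1.1).

We use essentially the variables of [1, 4]. Put $\beta=\alpha+\frac12$, $\gamma=\alpha-1$ and
$$h=w'+w^2,\qquad p=h',\qquad\Phi=h''-\tfrac12h^2+\tfrac12z,$$
$$x=w'-\tfrac12w^2,\qquad y=x',\qquad G=x''+4x^2-z.$$
Equation (1.1) is equivalent to each of the equations
$$\Phi'=2w\Phi+\beta,\qquad G'=-wG+\gamma.\tag{2.1}$$
The variables are related by $h=x+\frac32w^2$, $p=y+3xw+\frac32w^3$ and
$$G+3wp-\tfrac32h^2=\Phi-\tfrac32z,\qquad3p'=G+3wp+2\Phi.\tag{2.2}$$

The system for $(w,h,p,\Phi)$ is Hamiltonian with respect to $d\theta$, where
$$\theta=p\,dh+w\,d\Phi=y\,dx+w\,dG+d\left(3w^2p-3w^3h+\tfrac95w^5\right).\tag{2.3}$$
Its Hamiltonian is
$$\begin{aligned}H&=\tfrac12p^2-\tfrac16h^3+\tfrac12zh-(h-w^2)\Phi+\beta w\\&=\tfrac12y^2+\tfrac43x^3-zx-(x+\tfrac12w^2)G+\beta w\\&=\tfrac12y^2+\tfrac43x^3-zx-2xG-G''+\tfrac32w,\end{aligned}\tag{2.4}$$
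and $H'=h/2$. From (2.1) we also get
$$G'''=-2xG'-yG,\qquad G'^2-2GG''-2xG^2=\gamma^2.\tag{2.5}$$

The Bäcklund transformations are
$$(w,\alpha)\mapsto(w+\beta/\Phi,\,-1-\alpha),\qquad(w,\alpha)\mapsto(w-2\gamma/G,\,2-\alpha).$$
They are involutions and preserve $K\langle w\rangle$. The first one preserves $h,p,\Phi$. Marking its action by a tilde, we have
$$\tilde G=G-3\beta p/\Phi,\qquad\tilde G'=-\tilde w\tilde G-\beta-\tfrac32.\tag{2.6}$$

If $\Phi\ne0$, the functions $q_\pm=h\pm\sqrt{2\Phi}$ satisfy
$$q_\pm''=\tfrac12(q_\pm^2-z)\mp\beta^2(2\Phi)^{-3/2},\qquad2\,d\theta=dq_+'\wedge dq_++dq_-'\wedge dq_-.\tag{2.7}$$
We write $E_\pm=\frac12q_\pm'^2-\frac16q_\pm^3+\frac12zq_\pm$.

At $\beta=0$ both $q_\pm$ solve the first Painlevé equation, and $w=(q_+-q_-)'/(q_+-q_-)$. If instead $\Phi=0$, then $h$ solves that equation and $w'+w^2=h$. Together with the Bäcklund transformations this gives statement 3.

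By the same transformations, it remains to prove that the order is $0$ or $4$ under the assumptions
$$0\le\operatorname{Re}\beta\le\tfrac32,\qquad\beta\ne0,\qquad G\ne0.\tag{2.8}$$
They are in force in sections 3–10. The last one is automatic if $\gamma\neq0$.

We shall use the following remark twice. If $i,j\ge0$ are integers, not both zero, then
$$i\beta=j\gamma\quad\Longrightarrow\quad i=0,\ \ \gamma=0.\tag{2.9}$$
Indeed, the relation makes $\beta$ real, so that $\gamma\le0<\beta$.

## 3. Asymptotic forms.

We may take $K$ algebraically closed. Let $w$ have positive order over $K$. Let $R$ be one of the rings
$$K[w,h,p,\Phi]\ \text{ with weights }1,2,3,4,\qquad K[x,y,G,G',G'']\ \text{ with weights }2,3,4,5,6.$$
Both are closed under differentiation and have fraction field $K\langle w\rangle$. The elements of $K$, including $z$, have weight zero.

Denote the generators of $R$ by $u_i$ and their weights by $e_i$, and form the ring $K[\epsilon,\epsilon^{e_i}u_i]$. Its fibre $\epsilon=0$ is a cone $V_0$. Every component of $V_0$ has dimension equal to the order of $w$.

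A prime divisor above $\epsilon=0$ in the normalization of this ring will be called a *branch*. Its valuation $v$ (a Rees valuation) defines a degree $\deg=-v/v(\epsilon)$ on $K\langle w\rangle$, with $\deg u_i\le e_i$. The derivation $\epsilon\,d/dz$ extends to the normalization by Seidenberg's theorem [13], and it preserves the minimal primes of $\epsilon$. Hence
$$\deg u'\le\deg u+1.$$
This remains true after completion and finite extension, which we use freely.

We write $O(m)$ and $o(m)$ for elements of degree $\le m$ and $<m$. The *form* $[u]_m$ is the class of $u=O(m)$ modulo $o(m)$. The forms generate an algebraic extension of the function field of a component of $V_0$. This extension carries the $K$-linear derivation $\partial[u]_m=[u']_{m+1}$. Elements of the image of $\partial$ are called *exact*, and $\equiv$ denotes equality modulo exact elements.

A bar denotes the form of a variable at its own weight, for example $\bar h=[h]_2$ and $\bar H=[H]_6$. Barred variables satisfy the *reduced* equations, which are those of section 2 without the terms of lower weight. In particular $\partial^2\bar q_\pm=\frac12\bar q_\pm^2$ and
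$$\bar E_+-\bar E_-=-\tfrac13(\bar q_+-\bar q_-)\bar G.\tag{3.1}$$

**Lemma 1.** *Let $u\in R[1/G]$, and let $P\in V_0$ be a point with $\bar G(P)\ne0$. If $u=O(M)$ on all branches whose components contain $P$, then on each of them $[u]_M$ is integral over the local ring of $P$.*

*Proof.* A suitable power of $\epsilon^Mu$ has no polar divisor through the points of the normalization above $P$. So it is regular at these points. ∎

Call a form $q$ of degree 2 *elliptic* if $\partial^2q=\frac12q^2$ and $3(\partial q)^2\ne q^3$.

**Lemma 2.** *(a) Let the order be two and let $q$ be elliptic. Then $1$ and $q$ are linearly independent modulo exact elements, over the $\partial$-constants.*

*(b) Let the order be four. In the variables $\bar q_\pm,\partial\bar q_\pm$, the irreducible homogeneous invariant hypersurfaces are $c_+\bar E_+=c_-\bar E_-$. The field of $\partial$-constants is $K(\bar E_+,\bar E_-)$. Over it, $1,\bar q_+,\bar q_-$ are independent modulo exact elements.*

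*Proof.* (a) Here $q=12\wp$. Suppose $\partial u=c_0+c_1q$. Taking a trace, we may suppose that $u$ is an elliptic function with the same periods. It has at most one simple pole, so it is constant.

(b) The generic level set of $(\bar E_+,\bar E_-)$ is open in a product of two equianharmonic elliptic curves, and $\partial$ is translation invariant. An invariant curve would be a translate of an elliptic subgroup. This would give $(\bar E_+/\bar E_-)^{1/6}\in\mathbb Q(\sqrt{-3})$, which is false. The first two claims follow.

If $\partial u=c_0+c_+\bar q_++c_-\bar q_-$, then $u$ has at most simple poles, lying along the two polar fibres of $\bar q_\pm$. Such a function on the product is constant. ∎

In case (a), let $E$ be an element of degree 6 such that $E'=O(2)$ and $[E']_2\equiv cq$ with $c\in\mathbb C^*$. The $\partial$-constant forms are then $k\bar E^r$, where $k\in K$ and $r\in\mathbb Q$. In case (b) let $E=(E_+,E_-)$. Here $E_\pm'=\frac12q_\pm+O(-3)$.

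Take any $u$ and subtract homogeneous functions of $E$ from it for as long as the leading form is a $\partial$-constant. We obtain $u=\kappa(E)+u_*$, where $\kappa$ is a descending series and either $u_*=0$ or $\deg u_*'=\deg u_*+1$. Then
$$u'=\kappa^\delta(E)+\kappa_E\cdot E'+u_*',\tag{3.2}$$
where $\delta$ differentiates the coefficients. By Lemma 2, *the leading forms of these three terms cannot cancel*. In particular $\deg u_*\le\deg u'-1$.

In case (a) this gives two rules:
$$u,u'=O(m)\ \Longrightarrow\ [u]_m=k\bar E^{m/6},\quad[u']_m\equiv k'\bar E^{m/6}\quad(k\in K),\tag{3.3}$$
$$\deg u=m,\ \ u'=O(m-4)\ \Longrightarrow\ \left[\frac{u'}u\right]_{-4}\equiv\frac m6\,\frac{[E']_2}{\bar E}+\partial\text{-constant}.\tag{3.4}$$

## 4. Solutions of order one.

Take $R=K[w,h,p,\Phi]$. It is the ring of a curve, and the branches are its places at infinity.

The reduced system has no nonzero equilibrium. So at each branch there is an element $t$ of degree $-1$ whose form satisfies $\partial t=1$, and the leading form of every element is a multiple of a power of $t$. We get $\bar w=c/t$, where $c\in\{1,-2,-3,4\}$ as in [10].

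If $\deg\Phi>-1$, then (2.1) shows that the leading form of $\Phi$ is a multiple of $t^{2c}$. Since $\deg\Phi\le4$, this requires $c=-2$. The same reasoning applies to $G$, and we obtain
$$\Phi=\frac{\beta t}{1-2c}+o(-1)\quad(c\ne-2),\qquad G=-\gamma t+o(-1)\quad(c=-2).$$
We now compute the residue of $\theta$, divided by the order of the zero of $t$.

Let $c=1$, so that $\deg h<2$. If $\deg h>0$, then $\deg h''=\deg h+2>\deg h^2$, which contradicts $h''=\frac12h^2+O(0)$. So $h$ is regular, and then $p$ is regular too. The residue comes from $w\,d\Phi$ and equals $-\beta$.

Let $c=-2$. In the same way $x$ and $y$ are regular. The residue comes from $w\,dG$ and equals $2\gamma$.

Let $c=-3$ or $c=4$, and fix $t$ by $h=12/t^2$. Then $H=-6/t+o(1)$, and (2.4) gives
$$p^2=\tfrac13h^3-zh+2W,\qquad W=H+(h-w^2)\Phi-\beta w=O(1).$$
The differential $(\frac13h^3-zh)^{1/2}dh$ is an even series in $t$ times $dt$, so it has no residue. The rest of $p\,dh$ is $(W+o(1))\,dt$. Hence the residue of $\theta$ is
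$$[tW+w\Phi]_0,\tag{4.1}$$
which equals $-6-c\beta$.

Thus the four residues are
$$-\beta,\qquad2\gamma,\qquad4\gamma-\beta,\qquad4\gamma-8\beta.$$
The sum of all residues is zero. By (2.9), $\gamma=0$ and every branch has $c=-2$. Then $G$ has no poles on the complete curve and vanishes at infinity. So $G=0$, contrary to (2.8).

**There are no solutions of order one over any $K$.**

## 5. Solutions of order three.

Here we follow the weight method of [7, 8]. A solution of order three gives an irreducible polynomial $P(w,h,p,\Phi)$ over $K$ with $P'=(aw+b)P$, where $a,b\in K$. We regard the four variables as independent and use Lemma 2(b).

Write the leading form of $P$ as $\bar\Phi^i\bar G^jQ$, with $Q$ prime to $\bar\Phi\bar G$. By Lemma 2(b), $Q$ is a power of $\bar q_+-\bar q_-$ times a homogeneous polynomial in $\bar E_\pm$. By (3.1), this polynomial is prime to $\bar E_+-\bar E_-$. On the hypersurface $\bar\Phi=0$ we have $\bar E_+=\bar E_-\neq0$ generically, so the power of $\bar q_+-\bar q_-$ is zero. Therefore $Q=Q(\bar E_+,\bar E_-)$ and $a=2i-j$.

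The function $u=P\Phi^{-i}G^{-j}$ satisfies
$$u'-bu=-\left(\frac{i\beta}\Phi+\frac{j\gamma}G\right)u.$$
From (2.1), (2.2) and (3.1) we have
$$\partial\frac{3\bar p}{\bar\Phi\bar G}=\frac1{\bar\Phi}+\frac2{\bar G},\qquad\frac1{\bar G}=-\frac{\bar q_+-\bar q_-}{3(\bar E_+-\bar E_-)}.$$
Decompose $u'-bu$ as in (3.2), joining $-b\kappa$ to the first term and $-bu_*$ to the third. Comparing the coefficients of $\bar q_\pm$ in degree $\deg Q-4$, we find
$$\frac{dQ}Q=\frac23(j\gamma-2i\beta)\,\frac{d(\bar E_+-\bar E_-)}{\bar E_+-\bar E_-}.$$
Hence $j\gamma=2i\beta$ and $Q\in K$. By (2.9), $i=0$ and $\gamma=0$.

Normalize $Q=1$. Then $u'=bu$ and (3.2) give $b=0$ and $u=1$. So $P=G$, contrary to (2.8).

**There are no solutions of order three over any $K$.**

## 6. Branches for solutions of order two.

In sections 6–9 the order is two and $R=K[x,y,G,G',G'']$. There are three kinds of branches.

**First kind: $\bar G\ne0$, $\bar\Phi\ne0$.** By (3.1) we may assume that $\bar E_+\ne0$ and $\bar E_-=c\bar E_+$, where $c\in K$ and $c\ne1$. We use section 3 with $E=E_+$.

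Suppose $c\ne0$. Rule (3.4) for $u=E_-$ shows that $\bar q_--c\bar q_+$ is congruent to a $\partial$-constant. Over the $\partial$-constants, the field of forms defines a curve. This curve covers the elliptic curves of $\bar q_\pm$, with degrees $n_\pm$, and both invariant differentials pull back to the same $dt$.

Consider the functional $u\mapsto\sum\operatorname{Res}(tu\,dt)$, where at each point $t$ is the primitive of $dt$ vanishing there. It kills $\partial$-constants and exact elements, and it takes the value $12n_\pm$ on $\bar q_\pm$. So $c=n_-/n_+$ is a positive rational number.

Now embed a field of definition in $\mathbb C$. The two period lattices differ by the factor $c^{-1/6}$. Computing the area of the covering curve in two ways gives $n_+=c^{-1/3}n_-$. Thus $c=1$, a contradiction.

So $\bar E_-=0$. If $\bar q_-\ne0$, then $1=\partial(-2\bar q_-/\partial\bar q_-)$, contrary to Lemma 2. Hence $\deg q_-<2$. The Jacobian of $(q_-,q_-')$ with respect to $(q_+,q_+')$ then has negative degree, and (2.7) gives $d\theta\ne0$.

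Put $q=q_-$ and $M=\max(2\deg q,0)$, so that $q''=O(M)$. If $\deg q'>M$, the leading form of $q'$ would be both exact and $\partial$-constant, which is impossible. Applying (3.3) to $q$ and $q'$ we get
$$[q]_M=k\bar E^{M/6},\qquad[q'']_M\equiv k''\bar E^{M/6},\qquad k\in K.$$

Suppose $\deg q>0$, and let $q_0$ be the leading form of $q$. Then $k=0$, so $q_0^2$ is exact. But $\deg q''<\deg q+2$ gives $\partial^2q_0=0$, and then $\partial q_0=0$ by Lemma 2. So $q_0^2$ is a nonzero exact $\partial$-constant, which is impossible. Therefore $M=0$ and $k''=\frac12(k^2-z)$.

*If a branch of the first kind exists, then $d\theta\ne0$ on $K\langle w\rangle/K$, and $K$ contains a solution of the first Painlevé equation.*

**Second kind: $\bar G\ne0$, $\bar\Phi=0$.** Here $\bar h\ne0$ by (2.2), and
$$\partial\frac1{\bar p\bar G}=-\frac1{3\bar p^2},\qquad\partial\frac{2\bar h}{\bar p}=\frac{6\bar H}{\bar p^2}-1.$$
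If $\bar H\ne0$, then $\bar h$ is elliptic and $1$ is exact, which is impossible. So $\bar H=0$. Solving $\partial\bar w=\bar h-\bar w^2$ we obtain
$$\bar h=\frac{12}{t^2},\qquad\bar w=\frac{4t^7-3c}{t(t^7+c)},\qquad\bar G=\frac{504\,t^3}{t^7+c}.\tag{6.1}$$
Here $t$ and $c$ are independent forms of degrees $-1$ and $-7$, with $\partial t=1$ and $\partial c=0$.

**Third kind: $\bar G=0$.** The component is the plane $(\bar x,\bar y)$, and the form $-8\bar x$ is elliptic.

Until the end of section 9 we assume that there is no branch of the first kind, and we seek a contradiction.

The only point of $V_0$ with $\bar x=\bar y=0$ is then the origin. For the third kind this is clear. On the component (6.1), the equation $\bar H=0$ gives $\overline{G''}=0$ at such a point, and (2.5) gives $\overline{G'}=0$. If $\bar G\ne0$ there, then $\bar w=0$ and $\bar\Phi=\bar G\neq0$, which is false.

It follows that $K[\epsilon,\epsilon^{e_i}u_i]$ is finite over $K[\epsilon,\epsilon^2x,\epsilon^3y]$. So $R$ is finite over $K[x,y]$, and the branches are exactly the extensions of the weighted degree of $K(x,y)$.

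Substitute $x=\bar xs^2$, $y=\bar ys^3$, treating $\bar x,\bar y$ as independent parameters. We obtain a complete curve $\Gamma$ over $\overline{K(\bar x,\bar y)}$, possibly reducible, which covers the $s$-line. Each of its Puiseux expansions at $s=\infty$ belongs to a branch, and $u=O(m)$ expands as $[u]_ms^m+\dots$.

For each expansion put $m=\deg G$, and let $\rho$ be the coefficient of $ds/s$ in
$$\Lambda=-G'\,\frac{dG}G=w\,dG-\gamma\,\frac{dG}G.$$
At finite $s$ all elements of $R$ are regular. So $G$ has $\sum m$ zeros there, and at each of them $G'=\pm\gamma$ by (2.5). The residue theorem on $\Gamma$ gives
$$\sum\rho=\gamma l,\qquad l\in\mathbb Z,\quad|l|\le\sum m,\tag{6.2}$$
where the sums run over all the expansions.

## 7. Residues for branches of the second kind.

Let $P$ be the point $t=1$, $c=0$ of (6.1). Only branches of the second kind pass through it, so Lemma 1 applies to $H$ and $\Phi$.

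Let $M$ be the largest degree of $H$ on these branches. If $M>1$, the corresponding leading form is a $\partial$-constant $kc^{-M/7}$, which is not integral at $P$. So $M\le1$ and $[H]_1=-6/t+kc^{-1/7}$. Integrality at $P$ gives $k=0$.

Similarly, the solutions of $\partial u=2\bar wu$ of degree $M$ are
$$k\,c^{-(M+8)/7}(t^4+ct^{-3})^2.$$
For $M\ge-1$ and $k\ne0$ they are not integral at $P$. Hence $\Phi=O(-1)$, and (2.1) gives
$$[\Phi]_{-1}=-\frac\beta7(t+ct^{-6}).$$

The derivation of (4.1) now applies on $\Gamma$. Put $\varphi=[\Phi/t]_0$. Then $t\bar w=-3-\beta/\varphi$, and
$$[tW+w\Phi]_0=-6+\big(12-(t\bar w)^2\big)\varphi+(\varphi-\beta)\,t\bar w=-6-4\beta.$$
On $\Gamma$ the differential $y\,dx$ is exact, and $dt/t=-ds/s+\dots$. By (2.3), $\rho=6+4\beta-4\gamma$. Thus
$$m=4,\qquad\rho=12.\tag{7.1}$$

## 8. Residues for branches of the third kind.

If $m\le-1$, then $\rho=-m[G']_0$, and so
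$$\rho\equiv0.\tag{8.1}$$

Now let $-1<m<4$. Then $w=(\gamma-G')/G=O(1)$. Since $\bar h=3\partial\bar w-2\bar x\equiv-2\bar x$, we have $\bar p\ne0$, and section 3 applies with $E=H$. Put $n=\deg\Phi\le4$.

**Reduced identities.** In formulas (8.2) and (8.3) and their derivation we omit the bars.

If $n=4$, the reduced equations with $G=0$ show that $Y=p^2/\Phi-\frac43h$ is a $\partial$-constant and that
$$\frac H\Phi=\frac Y6+\frac h9+\partial\left(\frac{hp}{3\Phi}-w\right).\tag{8.2}$$

If $n<4$, then $\partial p=\frac12h^2$, $w=h^2/(2p)$ and $6H=3p^2-h^3$. Put $\mu=H/p^2$. Then
$$\partial\frac{2h}p=6\mu-1,\qquad\partial\frac{h^2}p=\frac h2+3\mu h,\qquad\partial\frac{Hh}{p^3}=9\mu^2-\frac72\mu,\qquad\partial\frac1p=-\frac wp.$$
So $\mu\equiv\frac16$ and $\mu^2\equiv\frac7{108}$. Also $wh/p=\frac32(1-2\mu)$ and $w^3/p=\frac98(1-2\mu)^2$. Therefore
$$\mu\equiv\frac16,\qquad\frac h{p^2}\equiv-\frac h{6H},\qquad\frac wp\equiv\frac{wx}p\equiv0,\qquad\frac{wh}p\equiv1,\qquad\frac{\mu wh}p\equiv\frac1{18}.\tag{8.3}$$

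**The degrees of $\tilde G$ and $\Phi$.** Put
$$J=\Phi G\tilde G,\qquad A=\frac\Phi{p^2},\qquad B=\frac{\Phi(G+\tilde G)}p.$$
From (2.1), (2.2) and (2.6) we obtain $B^2=4AJ+9\beta^2$ and the exact system
$$A'=-\tfrac43A^2p-\frac B{3p^2},\qquad B'=-\tfrac23Ap\left(B+\tfrac92\right)-\frac{2J}{3p^2},\qquad J'=-\left(3\beta^2+\tfrac32B\right)p.\tag{8.4}$$

We claim that $\deg J\le2$. Let $\chi(h,A)$ be a solution of $\chi_h-\frac43A^2\chi_A-\frac23A\chi=1$, and put
$$u=J+\left(3\beta^2-\tfrac{27}4\right)h+\tfrac32\left(B+\tfrac92\right)\chi.$$
Then (8.4) gives
$$u'=-\frac{J\chi}{p^2}-\frac{B(B+\frac92)\chi_A}{2p^2}.$$
We choose
$$\chi=\frac3{2A}\quad(n=4),\qquad\chi=\frac3{2A}\left(1-\sqrt{1-\tfrac43Ah}\right)=h+\tfrac13Ah^2+\dots\quad(n<4).$$

Suppose $\deg J>2$. The relation $B^2=4AJ+9\beta^2$ shows that $u$ and $J$ have the same leading form. It also shows that $[u'/u]_{-4}$ equals $3/(2\bar\Phi)$ if $n=4$, and $-\bar h/\bar p^2$ if $n<4$. By (8.2) and (8.3), in both cases this is congruent to $\bar h/(6\bar H)$ plus a $\partial$-constant. Rule (3.4) then gives $\deg u=2$, a contradiction.

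So $n+m+\deg\tilde G\le2$. By (2.6), the larger of $m$ and $\deg\tilde G$ is at least $3-n$. Hence the smaller is at most $-1$, and
$$\tilde G=O(-1),\qquad m=3-n,\qquad-1<n<4.$$
Now $\tilde w$ and $w$ have the same leading form $\partial\bar p/\bar p$. Integrating (2.6) we get
$$[\tilde G]_{-1}=\frac{k-(\beta+\frac32)\bar h}{\bar p},\qquad\partial k=0.\tag{8.5}$$

**An equation for $G$.** Put
$$Y=\frac1A-\frac43h,\qquad Z=-\frac{6H}{\beta Y}-\frac{2h}p,$$
so that $\deg Z=n$. Since $B=3\beta+O(n-4)$, system (8.4) gives
$$(1/Y)'=-\beta p^{-2}\big(1+O(n-4)\big).$$
Together with (2.4) this yields $Z'=1+O(\max(n,0)-4)$.

By (3.3), $n\ge0$. If $n=0$, the same rule gives $[Z]_0=z+c_0$ with $c_0'=0$. Applying (3.2) to $Z-z$ we get $Z=\kappa(H)+O(n-5)$, where $\kappa$ is a descending series over $K$.

By (2.2) and (2.6), the pair $(w,G)$ satisfies
$$G+3wp-\tfrac32h^2=\Phi-\tfrac32z,\qquad G+\frac{18H}{Zp+2h}=\frac{4\beta h}p+\tilde G.\tag{8.6}$$
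Here $h,p,H$ are the polynomials in $x,y,w,G$ given in section 2.

Truncate this system as follows. Replace the right-hand sides by zero, omit the terms $-zx+\beta w$ from $H$, and replace $Z$ by $\kappa(H)$. The derivative of the first left-hand side with respect to $w$ is $3p$. So Hensel's lemma gives a solution $(w^\circ,G^\circ)$ of the truncated system with the same leading forms as $(w,G)$.

**The correction.** Put $w^1=w-w^\circ$, $G^1=G-G^\circ$ and $\nu=[z/Z]_0$. Subtracting the two systems we find $w^1=O(-m)$ and $G^1=O(-1)$. To leading order $G=3\beta p/\Phi=-18H/(Zp)$. Using (8.5), we obtain
$$[Gw^1]_0=\beta+9\nu\mu,$$
$$[G^1]_{-1}=\frac{4\beta\bar h+18\nu\bar x-3\bar h[Gw^1]_0}{\bar p}+[\tilde G]_{-1}=\frac{k-\frac32\bar h+18\nu\bar x-27\nu\mu\bar h}{\bar p}.$$
Let $\rho^\circ$ be the coefficient of $ds/s$ in $w^\circ dG^\circ$. By (8.3),
$$\rho-\rho^\circ=m[Gw^1]_0-\bar w[G^1]_{-1}-\gamma m\equiv\tfrac32(m+1)(1+\nu).\tag{8.7}$$
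Here $\nu=0$ if $m<3$, and $\nu=z/(z+c_0)$ if $m=3$.

**The truncated solution.** Expand $w^\circ$ and $G^\circ$ in powers of $1/\kappa(\bar H)$. The term of order $i\ge1$ in $w^\circ s\,dG^\circ/ds$ is a sum of expressions $a\,\bar H^{-j/6}r$, each multiplied by the corresponding power of $s$. Here $a\in K$, $j\ge0$, and $r\in\mathbb Q(\bar h,\bar p)$ is homogeneous of degree $5-i$. The value $j=0$ occurs only if $n=0$, and then we may take $a=(z+c_0)^{-i}$.

The terms which enter $\rho^\circ$ have $j=5-i\le4$. The polynomial $\bar H=\frac12\bar p^2-\frac16\bar h^3$ is irreducible. Hence the terms with $0<j\le4$ have zero trace over $K(\bar h,\bar p)$, and so also over its subfield $K(\bar x,\bar y)$.

Let $\langle\cdot\rangle$ denote the mean of the conjugates over $K(\bar x,\bar y)$. We conclude that
$$\langle\rho^\circ\rangle=0\quad(m<3),\qquad\langle\rho^\circ\rangle\in(z+c_0)^{-5}\,\mathbb Q(\bar x,\bar y)\quad(m=3).\tag{8.8}$$

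## 9. The sum of the residues.

Assign a number $\sigma$ to each expansion by the following table.

| Kind of branch | $m$ | $\sigma$ |
|---|---|---|
| second | $4$ | $12$ |
| third | $m\le-1$ | $0$ |
| third | $-1<m<3$ | $\frac32(m+1)$ |
| third | $3$ | $12$ |

Take the mean of (6.2) over $K(\bar x,\bar y)$. On this field $\partial\bar x=\bar y$ and $\partial\bar y=-4\bar x^2$, and the mean of an exact element is exact. By (7.1), (8.1), (8.7) and (8.8),
$$\gamma l-\sum\sigma\equiv\sum_i a_i(z)\,r_i(\bar x,\bar y).$$
Here $r_i\in\mathbb Q(\bar x,\bar y)$, and the $a_i$ are rational functions with constant coefficients which vanish at $z=\infty$.

The function $1$ is not a linear combination of the $a_i$ with constant coefficients. So some linear differential operator over $K$ annihilates all the $a_i$ and takes $1$ to $1$. Acting on coefficients, it commutes with $\partial$. Hence the number $\gamma l-\sum\sigma$ is exact, and it vanishes by Lemma 2.

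In every row of the table $\sigma>\frac32m$. By (2.8), $|\operatorname{Re}\gamma|\le\frac32$. Therefore
$$\tfrac32\sum m<\sum\sigma=l\operatorname{Re}\gamma\le\tfrac32|l|\le\tfrac32\sum m.$$
This contradiction shows that a branch of the first kind exists.

**If $w$ has order two over an algebraically closed field $K$, then $d\theta\ne0$ on $K\langle w\rangle/K$, and $K$ contains a solution of the first Painlevé equation.**

## 10. Solutions over an arbitrary field.

Let $K_0$ be the algebraic closure of $\mathbb C(z)$. The first Painlevé equation has no algebraic solutions [7]. By sections 4, 5 and 9, the order of $w$ over $K_0$ is therefore $0$ or $4$. In the first case there is nothing to prove. So let the order be four, and put $L=\mathbb C(z,w,h,p,\Phi)$.

**Lemma 3.** *The algebraic closure $\bar L$ contains no differential field $F\supset K_0$ of transcendence degree $1$, $2$ or $3$ over $K_0$.*

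*Proof.* We may take $F$ algebraically closed. By sections 4 and 5, the order of $w$ over $F$ is two. The derivations of $\bar L$ over $F$ form a plane which is invariant under the variational system $\xi'=\mathcal A\xi$. Here $\mathcal A$ is the Jacobian matrix of the Hamiltonian system, so its entries are polynomials.

By section 9, $d\theta$ is nondegenerate on this plane. The $d\theta$-orthogonal projector $\Pi$ onto the plane therefore satisfies
$$\Pi^2=\Pi,\qquad\operatorname{tr}\Pi=2,\qquad\Pi'=\mathcal A\Pi-\Pi\mathcal A.\tag{10.1}$$

Put $S=\mathbb C[z,w,h,p,\Phi]$. Let $P\in S$ be an irreducible polynomial which does not divide $P'$. An algebraic function with valuation $r\ne0$ along $P=0$ has derivative with valuation $r-1$. Hence (10.1) shows that $\Pi$ has no pole along $P=0$.

The ring $S_{(P)}[\Pi]$ is closed under differentiation. By [13] so is its normalization, and so are the localizations of the latter. They therefore contain no element with valuation strictly between $0$ and $1$. Thus $L(\Pi)$ is unramified along $P=0$.

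By section 5, this covers every $P$, except $P=G$ when $\gamma=0$. If $\gamma\ne0$, purity of the branch locus and the simple connectedness of $\mathbb C^5$ give $L(\Pi)=L$.

If $\gamma=0$, the complement of $G=0$ is $\mathbb C^4\times\mathbb C^*$, so $L(\Pi)=L(G^{1/e})$ for some $e$. Repeat the argument in the coordinates $(z,\tilde w,h,p,\Phi)$, in which $d\theta$ has the same form. There $L(\Pi)$ is unramified along $\Phi=0$, while $G=\tilde G+3\beta p/\Phi$ has a simple pole. So $e=1$.

In all cases the entries of $\Pi$ lie in $S[1/G]$. We may therefore substitute the formal solution $w=-\alpha/z+O(z^{-6})$ of [10], which is $w=0$ if $\alpha=0$. On this solution $G=-z+\dots\ne0$. By (10.1), the variational equation
$$\xi''''+5(w'-w^2)\xi''+5(w''-2ww')\xi'+(5w^4-5w'^2-10ww''-z)\xi=0$$
is then reducible over $\mathbb C((1/z))$.

But its Newton polygon at infinity has the single slope $5/4$. The order of any factor is a multiple of the denominator of this slope [14, Ch. 3]. So the equation is irreducible, a contradiction. ∎

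We now use two results from model theory. A type is called minimal if it has $U$-rank one.

- **Moosa and Pillay [15, Proposition 2.3].** Let $\operatorname{tp}(a/A)$ be a stationary type of finite rank. Suppose that $a\in\operatorname{acl}(Ac)$ for every $c\in\operatorname{dcl}(Aa)\setminus\operatorname{acl}(A)$. Then either the type is almost internal to a minimal type which is not locally modular, or $a$ is interalgebraic over $A$ with finitely many independent realizations of a locally modular minimal type over $A$.
- **The dichotomy for differentially closed fields** (Hrushovski and Sokolović; see [16]). A minimal type which is not locally modular is non-orthogonal to the constants.

By Lemma 3, the first result applies to $\operatorname{tp}(w/K_0)$.

In the first alternative there is a field $K$ over which $w$ has order four, and there are constants $c_1,\dots,c_r$ such that $w$ is algebraic over $K(c_1,\dots,c_r)$. Adjoin these constants one at a time. Each lowers the order by at most one, so at some step the order is three. This contradicts section 5.

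In the second alternative, Lemma 3 shows that there is only one realization. So $\operatorname{tp}(w/K_0)$ is minimal. This means that over every $K$ the order of $w$ is $4$ or $0$. The Theorem is proved.

The use of a variational equation as a test of irreducibility goes back to Casale and Weil [17]. The Moosa–Pillay proposition was used to prove strong minimality of other equations in [18].

## 11. Conclusion.

We have found exactly when equation (1.1) defines new transcendents. Let us state the consequences in classical terms.

Consider a finite tower of differential fields over $\mathbb C(z)$. Suppose that each step either has transcendence degree at most three or is strongly normal. This allows one to solve algebraic equations, nonlinear algebraic differential equations of order at most three, and linear equations of any order, and to adjoin abelian functions. In particular, all six Painlevé equations are allowed.

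Let $w$ be a solution whose order is always $0$ or $4$. If $w$ is algebraic over some field of the tower, it is algebraic over the preceding one. For a step of the first type this follows by counting transcendence degrees. For a strongly normal step it follows by adjoining constants one at a time, as in section 10. So $w$ can lie in the tower only if it is an algebraic function.

An algebraic solution is rational, because the power expansions near finite points are Laurent series [10]. Its residues are integers and their sum is $-\alpha$, so $\alpha\in\mathbb Z$. For $\alpha=0$, comparison of the leading terms at infinity leaves only $w=0$. We thus obtain the following list.

| Parameter | Solutions which lie in such a tower |
|---|---|
| $\alpha\notin\mathbb Z$ and $\alpha\notin-\frac12+3\mathbb Z$ | none |
| $\alpha\in3\mathbb Z$ or $\alpha\in-1+3\mathbb Z$ | one rational solution |
| $\alpha\in1+3\mathbb Z$ | the third-order family of the Theorem, and no other non-rational solution |
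| $\alpha\in-\frac12+3\mathbb Z$ | all |

The solutions listed in the table were known earlier [1–5]. The absence of any others is new. The hypothesis discussed in [10] therefore holds precisely for $\alpha\notin-\frac12+3\mathbb Z$.
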